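# Unbounded moduli of real forms occur exactly from dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge3$ we construct a fixed smooth rational affine variety with algebraic families of pairwise non-isomorphic real forms of every dimension. For $d\ge 4$ the variety can be chosen contractible. We prove that no smooth quasi-projective surface has this property. We also classify all real forms of the surfaces $\tilde X_n$ of Bot and Dubouloz. This answers both parts of their question.

## 1. Introduction

A *real form* of a real variety $X$ is a real variety $X'$ with $X'_{\mathbb C}\cong X_{\mathbb C}$. Following [BD], a *relative form* of $X$ over $S$ is a morphism $\mathcal X\to S$ with $\mathcal X_{\mathbb C}\cong S_{\mathbb C}\times X_{\mathbb C}$ over $S_{\mathbb C}$. A *birational diffeomorphism* is a real birational map which, together with its inverse, is defined at all real points.

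To count moduli, consider morphisms of finite type $\mathcal X\to S$, where $S$ is a smooth connected real variety with $S(\mathbb R)\ne\emptyset$. We require that the fibres over real points are real forms of $X$, and that each isomorphism class occurs at most countably often. Let $\mu(X)$ be the supremum of $\dim S$ over all such families. Our upper bounds hold for all these families, and our lower bounds are realised by relative forms.

### Previous results

Lesieutre [Le] found the first projective variety with infinitely many real forms. Rational affine examples of dimension at least four are given in [DFM], and a rational projective surface in [DOY]. Projective varieties have at most countably many real forms [La, DGL], and smooth curves have finitely many (see [B]). Bot [B] found a rational affine surface with $\mu\geq1$. Among contractible varieties, the Koras–Russell threefolds of the first kind have only one real form [BBP].

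The strongest result on moduli that I know of is due to Bot and Dubouloz [BD]. Let $\tilde X_n$ be the minimal resolution of
$$\{u^2+v^2=t^{2n+1}w^2\}\subset\mathbb A^1_{\mathbb R}\times\mathbb P^2_{\mathbb R}.$$
They prove that $\mu(\tilde X_n)\ge n-1$. For each $d\ge2$ and $m\geq 1$, they deduce the existence of a quasi-projective $d$-fold, **depending on $m$**, with an $m$-dimensional family of pairwise non-isomorphic real forms, all birationally diffeomorphic to $\mathbb A^d_{\mathbb R}$. They ask:

> What is the full description of the complete moduli of $\tilde X_n$? Can one find a fixed quasi-projective real smooth variety — maybe $\tilde X_n$ — whose moduli of real forms cannot be bounded in dimension?

### New results

Put $\mathcal H=1+T+T^2\,\mathbb R[T]$.

**Theorem A.** *For every $d\ge3$ there is a smooth rational affine real variety $X_0$ of dimension $d$ with pairwise non-isomorphic real forms $X_h$, $h\in\mathcal H$. For every $m$, the $X_h$ with $\deg h\le m+1$ are the real fibres of a relative form of $X_0$ over $\mathbb A^m_{\mathbb R}$. This relative form is birationally diffeomorphic over $\mathbb A^m_{\mathbb R}$ to the trivial one. In particular, $\mu(X_0)=\infty$.*

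*Moreover, either of the following can be arranged.*

- (I) *Every $X_h$ is birationally diffeomorphic to $\mathbb A^d_{\mathbb R}$.*
- (II) *Every $X_h$ is a hypersurface in $\mathbb A^{d+1}_{\mathbb R}$ with real locus homeomorphic to $\mathbb R^d$. The manifold $X_h(\mathbb C)$ is contractible if $d\ge4$, and is simply connected and $\mathbb Q$-acyclic if $d=3$.*

For example, the threefolds in (I) are
$$(1+x^2+y^2+z^4)^2\,w=y+(1+x^2+y^2+z^4)\,xz^3h(x^2).$$

The bound $d\geq 3$ is optimal.

**Theorem B.** *Let $X$ be a smooth, geometrically connected, quasi-projective real surface. There is an integer $N$ such that every real form of $X$ is defined over a subfield of $\mathbb R$ of transcendence degree at most $N$ over $\mathbb Q$. Consequently $\mu(X)<\infty$.*

**Theorem C.** *Let $n\ge1$. The real forms of $\tilde X_n$ are the minimal resolution of $\{uv=t^{2n+1}w^2\}$ and explicit surfaces $M_f$, $f\in\mathbb C[t]/(t^n)$. The first is not isomorphic to any $M_f$. We have $M_f\cong M_{f'}$ if and only if*
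$$f'(t)=\lambda f(|\lambda|^2t)\quad\text{or}\quad f'(t)=\lambda\bar f(|\lambda|^2t)\qquad\text{for some }\lambda\in\mathbb C^*.$$
*Moreover $\mu(\tilde X_n)=2n-2$.*

Theorem A keeps the guiding idea of [BD], which is to modify a fibration that has many complex automorphisms but few real ones. We modify along centres of positive dimension, whose first-order deformations form an infinite-dimensional space. The tools are affine modifications [KZ], automorphisms prescribed modulo a power of a function as in [DMP], and the filtration method of [KML]. Theorem B uses equivariant versions of arguments on boundary graphs from [FKZ], which we prove directly.

## 2. Proof of Theorem A

### 2.1 The construction

Use coordinates $x,y,z$ and $s=(s_1,\dots,s_{d-3})$ on $\mathbb A^d$. Put
$$u=x+iy,\qquad v=x-iy,\qquad r=x^2+y^2+z^a=uv+z^a.$$
We treat three cases simultaneously.

| Type | $d$ | $a$ | $t$ |
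|---|---|---|---|
| I | $3$ | $4$ | $1+r$ |
| II | $3$ | $5$ | $r$ |
| II | $\ge4$ | $5$ | $r^2+s_1^{b_1}+\dots+s_{d-3}^{b_{d-3}}$ |

Here the $b_j>5$ are distinct primes with $\sum1/b_j\le1/2$. Type I in higher dimension is obtained in §2.5. For $h\in\mathbb R[T]$, define
$$g_h=xz^{a-1}h(x^2),\qquad X_h=\{t^2w=y+tg_h\}\subset\mathbb A^{d+1}_{\mathbb R}.$$
Write $P=\mathbb C[x,y,z,s]$, $B=\mathbb C[r,s]$ and $A_h=\mathcal O(X_{h,\mathbb C})$.

The polynomial $t$ is irreducible in $B$. It stays irreducible when $r$ is replaced by any of
$$x^2+y^2+z^a,\qquad x^2+z^a,\qquad x^2+\tau^4+z^a.$$
For $d=3$ this is immediate. For $d\ge4$ it holds for every $t-c$ with $c\in\mathbb C$. Indeed, $c-\sum s_j^{b_j}$ is not a square, and the three displayed polynomials define flat maps with integral fibres.

It follows that
$$A_h=P\Big[\frac{y+tg_h}{t^2}\Big]\subset P[1/t],\qquad A_h/tA_h=\big(P/(t,y)\big)[w].\tag{1}$$
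The second ring is a domain in which $z\neq0$ and $x$ is transcendental over $\mathbb C$. The variety $X_0=\{t^2w=y\}$ is rational over $\mathbb R$. It is smooth, as one sees by differentiating in $w$ where $t\ne0$, and in $y$ where $t=0$.

### 2.2 Triviality over $\mathbb C$ and near the real locus

Let $\delta$ be the derivation of $P$ given by
$$\delta u=\delta s_j=0,\qquad\delta z=u,\qquad\delta v=-az^{a-1}.$$
It is locally nilpotent, it kills $B$, and $\delta y=az^{a-1}/2i$.

**Lemma 1.** *There are a $B$-algebra isomorphism $A_0\cong A_h$ and a birational diffeomorphism between $X_0$ and $X_h$. Both exist in families, with the coefficients of $h$ as parameters.*

*Proof.* The automorphism $\Phi=\exp\big(\frac{2i}{a}\,t\,u\,h(u^2)\,\delta\big)$ of $P$ fixes $B$. Since $u\equiv x \pmod y$, there is $e\in P$ with
$$\Phi(y)\equiv y+tz^{a-1}u\,h(u^2)\equiv(1+te)(y+tg_h)\pmod{t^2}.$$
As $1+te$ is a unit modulo $t^2$, the map $\Phi$ sends the ideal $(t^2,y)$ onto $(t^2,y+tg_h)$. By (1), its extension to $P[1/t]$ maps $A_0$ onto $A_h$.

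Next put $\theta=\frac12tz^{a-1}h(x^2+y^2)$. The rotation
$$u\mapsto\frac{1+i\theta}{1-i\theta}\,u,\qquad v\mapsto\frac{1-i\theta}{1+i\theta}\,v$$
fixes $z,s,t,\theta$, and it is a real automorphism of $P[(1+\theta^2)^{-1}]$. Modulo $t^2$ it sends $y$ to $y+2\theta x$, which again has the form $(1+te)(y+tg_h)$. It therefore induces a real isomorphism between the open subsets $\{1+\theta^2\ne0\}$ of $X_0$ and $X_h$. These subsets contain all real points.

Both computations remain valid when the coefficients of $h$ are indeterminates. ∎

### 2.3 The subring $B$ is intrinsic

The next lemma is a version of a standard argument with differential forms; compare [FZ].

**Lemma 2.** *Let $m\geq 2$ and let $a_1,\dots,a_m$ be positive integers with $\sum1/a_j\le1$. Let $\mathbb G_a$ act on an irreducible complex affine variety. Let $f_1,\dots,f_m$ be regular functions generating a field of transcendence degree $m-1$, with $\sum f_j^{a_j}=c\in\mathbb C$. If their common zero set is $\mathbb G_a$-stable (possibly empty), then all $f_j$ are invariant.*

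*Proof.* Suppose not. There is a stable open set $U\times\mathbb A^1$ on which the action is translation in the coordinate $T$ of $\mathbb A^1$, and on which the $f_j$ have no common zero. They map it to the smooth variety $H=\{\sum x_j^{a_j}=c\}\setminus\{0\}$.

At a general point the differential of this map has rank $m-1$ and does not kill $\partial_T$. So, after replacing $U$ by a suitable smooth affine subvariety of dimension $m-2$, the map is generically étale. We may assume that $U$ has a nowhere vanishing top form $\eta$.

Choose $k$ such that $M=a_k\deg_Tf_k$ is maximal. Then $M>0$. The form
$$\omega=\frac{dx_1\wedge\dots\wedge\widehat{dx_k}\wedge\dots\wedge dx_m}{x_k^{a_k-1}}$$
is regular on $H$. Its pull-back is therefore $J\,dT\wedge\eta$ with $0\ne J\in\mathcal O(U)[T]$. But
$$\deg_TJ\le\sum_{j\ne k}\deg_Tf_j-1-(a_k-1)\deg_Tf_k\le M\Big(\sum_j\frac1{a_j}-1\Big)-1<0,$$
a contradiction. ∎

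**Lemma 3.** *Put $\rho=x^2+\tau^4+z^a$. The hypersurface $Z=\{t(\rho,s)=0\}$, in the coordinates $x,\tau,z,s$, has no non-trivial $\mathbb G_a$-action.*

*Proof.* Each surface $\{\rho=c\}\subset\mathbb A^3$ is irreducible, and if it contains the origin then that is its only singular point. Since $\frac12+\frac14+\frac1a\le1$, Lemma 2 shows that it has no non-trivial action. This settles the case $d=3$.

For $d\ge4$, the singular locus of $Z$ is $\{\rho=0,\ s=0\}$, so this set is stable. By Lemma 2, the functions $\rho$ and $s_j$ are invariant. Their common level sets are surfaces $\{\rho=c\}$, on which the action is trivial. ∎

The Makar-Limanov invariant $\operatorname{ML}(A)$ is the intersection of the kernels of all locally nilpotent derivations of $A$. We use the standard fact that such a derivation $\partial$ of a domain kills $f$ whenever $f$ divides $\partial f$.

**Proposition 4.** $\operatorname{ML}(A_h)=B$.

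*Proof.* By Lemma 1 we may take $h=0$. Filter $A_0\subset P[1/t]$ by the degree function $\deg=-\operatorname{ord}_t$. Thus $\deg t=-1$, $\deg y=0$ and $\deg w=2$. The graded ring of $P[1/t]$ is $(P/tP)[\tau^{\pm1}]$, where $\tau$ is the leading form of $t$.

We have $A_0=\sum_{k\ge0}t^{-k}y^{\lceil k/2\rceil}P$. Write an element as $\sum_{k\le K}t^{-k}y^{\lceil k/2\rceil}p_k$ with $K$ minimal. If $K>0$ then $t\nmid p_K$, since otherwise the last term could be absorbed into the preceding one. The leading form is then $\tau^{-K}y^{\lceil K/2\rceil}p_K$. Hence
$$G:=\operatorname{gr}A_0=(P/tP)[\tau,\,y\tau^{-2}]\cong(P/tP)[\tau,W]/(\tau^2W-y),$$
and every homogeneous element of $G$ of positive degree is divisible by $W$.

Let $\partial\ne0$ be a locally nilpotent derivation of $A_0$. Since $t^N\partial(P)\subset P$ for some $N$, the integer $\ell=\max_{f\neq 0}(\deg\partial f-\deg f)$ exists. So $\partial$ induces a non-zero locally nilpotent derivation $\partial'$ of $G$ that is homogeneous of degree $\ell$.

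Suppose that $\ell\ge-1$. Then $\partial'W\in G_{2+\ell}\subset WG$, so $\partial'W=0$. For general $c\neq0$, the derivation $\partial'$ induces a non-zero locally nilpotent derivation of
$$G/(W-c)=(P/tP)[\tau]/(y-c\tau^2)\cong\mathcal O(Z).$$
This contradicts Lemma 3.

Thus $\ell\le-2$. Then $\deg\partial t\le-3$, so $\partial t\in t^3P$ and therefore $\partial t=0$. For $d=3$ this gives $\partial B=0$. For $d\ge4$ we get $\partial B=0$ by applying Lemma 2 to the functions $r,s_j$ on the stable hypersurfaces $\{t=c\}$, $c\ne0$.

Conversely, $t^2\delta$ and its complex conjugate are locally nilpotent derivations of $A_0$. Let $\pi=(r,s)\colon X_{0,\mathbb C}\to\mathbb A^{d-2}$. The two vector fields are generically independent on each fibre of $\pi$ over $\{t\ne0\}$. A function killed by both is therefore constant on these fibres. The $B[1/t]$-module $P[1/t]$ is free with basis
$$z^j,\quad u^kz^j,\quad v^kz^j\qquad(j\ge0,\ k\ge1),\tag{2}$$
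so such a function lies in $B[1/t]$. Finally, $A_0\cap B[1/t]=B$ because $\pi$ is surjective. ∎

### 2.4 Distinguishing the real forms

Let $F_c=\{uv+z^a=c\}\subset\mathbb A^3$. Call a map *monomial* if it rescales $u,v,z$ and possibly exchanges $u$ and $v$.

By a theorem of Makar-Limanov [ML] (see also [BBP, §3.2]), $\operatorname{Aut}_{\mathbb C}(F_c)$ is generated by the monomial automorphisms and two subgroups $\mathcal U$ and $\mathcal V$. The elements of $\mathcal U$ are determined by $(u,z)\mapsto(u,z+f(u))$ with $f\in u\mathbb C[u]$. The group $\mathcal V$ is defined in the same way with $v$ in place of $u$.

**Lemma 5.** *For $c,c'\in\mathbb R^*$, every real isomorphism $F_c\to F_{c'}$ is monomial.*

*Proof.* There is a monomial isomorphism $F_c\to F_{c'}$ over $\mathbb C$, and monomial automorphisms permute $\mathcal U$ and $\mathcal V$ by conjugation. So every complex isomorphism is an alternating word in non-trivial elements of $\mathcal U$ and $\mathcal V$, followed by a monomial map.

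Put $\deg u=\deg v=a$ and $\deg z=2$. This defines a degree function on $\mathcal O(F_{c,\mathbb C})$, because the graded ring $\mathbb C[u,v,z]/(uv+z^a)$ is a domain. The components $(U,V,Z)$ of any automorphism satisfy $\deg U+\deg V=a\deg Z$.

Suppose that $\deg U\ge\deg V$. Then $\deg U>\deg Z$. Composing on the left with a non-trivial element of $\mathcal U$ gives $U'=U$ and $Z'=Z+f(U)$. Hence
$$\deg V'=a\deg Z'-\deg U\ge(a-1)\deg U>\deg U'.$$
The symmetric statement holds for $\mathcal V$. By induction, every non-empty alternating word has $\deg U\ne\deg V$.

For a real isomorphism, $V$ is the conjugate of $U$, so the two degrees agree. The word is therefore empty. ∎

**Proposition 6.** *If $h,h'\in\mathcal H$ and $X_h\cong X_{h'}$ over $\mathbb R$, then $h=h'$.*

*Proof.* Let $\varphi\colon X_h\to X_{h'}$ be a real isomorphism. By Proposition 4 it covers a real automorphism $\psi$ of the base $\mathbb A^{d-2}$ of $\pi=(r,s)$.

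The complex fibres of $\pi$ over $\{t\ne0\}$ are surfaces $F_c$, which are normal and rational. The fibres over $\{t=0\}$ have the form $\{x^2+z^a=c\}\times\mathbb A^1$. They are non-rational if $c\ne0$ and non-normal if $c=0$. So $\psi$ preserves $\{t=0\}$, and $\varphi^*t=\kappa t$ with $\kappa\in\mathbb R^*$.

Lemma 5 applies to the fibres over a Zariski dense set of real points of the base. Expanding in the basis (2), we obtain
$$\varphi^*z=\nu z,\qquad\varphi^*u=\lambda u\ \text{ or }\ \lambda v,$$
with $\lambda,\nu\in B[1/t]$. These coefficients have no zero on $\{t\ne0\}$, so each is a constant times a power of $t$. By (1), none of $u,v,z$ is divisible by $t$ in $A_h$ or in $A_{h'}$. Hence $\lambda$ and $\nu$ are constants.

Since $\varphi$ is real, $\varphi^*y=(\operatorname{Im}\lambda)x\pm(\operatorname{Re}\lambda)y$. In both rings $y$ is divisible by $t$ and $x$ is not. So $\lambda$ is real, $\varphi^*x=\lambda x$ and $\varphi^*y=\pm\lambda y$.

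In $A_h$ we have $y/t\equiv-g_h\pmod t$, and similarly in $A_{h'}$. Therefore $\varphi^*g_{h'}\equiv\pm(\lambda/\kappa)g_h\pmod t$. By (1), this means that $h'(\lambda^2T)$ is a constant multiple of $h(T)$. Both $h$ and $h'$ begin with $1+T$, so the constant is $1$ and $\lambda^2=1$. Thus $h=h'$. ∎

Lemma 1 and Proposition 6 prove the first paragraph of Theorem A for all three rows of the table.

### 2.5 Property (I)

In type I the function $t$ has no real zero. So the projection $X_h\to\mathbb A^3_{\mathbb R}$ is a birational diffeomorphism.

For $d>3$ we take a product, as in [DFM, BD]. Replace $X_h$ by $X_h\times U$, where $U=(\mathbb A^1_{\mathbb R}\setminus\{\pm i\})^{d-3}$ has coordinates $\xi_j$. This product is affine and birationally diffeomorphic to $\mathbb A^d_{\mathbb R}$.

By (1), the units of $A_h$ are constant. An isomorphism $X_h\times U\to X_{h'}\times U$ therefore pulls the units $\xi_j-i$ back to functions that are constant on the fibres over $U$. The same holds for its inverse. So it maps fibres isomorphically onto fibres. Restricting to the fibre over a real point and applying Proposition 6 gives $h=h'$.

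### 2.6 Property (II)

By Lemma 1 it suffices to treat $X_0$. The map $(x,w,r,s)\colon X_0(\mathbb R)\to\mathbb R^d$ is a homeomorphism, with inverse given by $y=t^2w$ and $z=\sqrt[5]{r-x^2-y^2}$.

Write $X=X_0(\mathbb C)$ and $t_0=t|_{y=0}$. Put
$$D=\{t=0\}\subset\mathbb C^d,\qquad C=\{t_0=0\}\subset\mathbb C^{d-1},\qquad E=\{t=0\}\subset X.$$
Then $E\cong C\times\mathbb C$ and $X\setminus E\cong\mathbb C^d\setminus D$.

*Fundamental group.* The map $\pi_1(X\setminus E)\to\pi_1(X)$ is onto, because $X$ is smooth. Since $D$ is irreducible, $\pi_1(\mathbb C^d\setminus D)$ is normally generated by the boundary of any small disc transverse to $D$ at a smooth point. As $t_0$ is reduced, we can choose this disc inside $\{y=0\}$. It lifts to $X$ by setting $w=0$. So $X$ is simply connected.

*Homology.* The polynomials $t$ and $t_0$ are weighted homogeneous with positive weights, so they define fibre bundles over $\mathbb C^*$. We use Oka's join theorem [O]. It states that for weighted homogeneous $f,g$ in disjoint sets of variables, the fibre $\{f+g=1\}$ is homotopy equivalent to the join $\{f=1\}*\{g=1\}$, compatibly with the monodromies. If the reduced homologies of the two factors are free, that of the join is their tensor product, shifted by one.

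For $\rho=x^2+y^2+z^5$ or $\rho=x^2+z^5$, the reduced homology of the fibre is therefore free. The monodromy eigenvalues are primitive $5$th or $10$th roots of unity.

The fibre of $\rho^2$ consists of two copies of the fibre of $\rho$. Its monodromy exchanges them, and its square is the monodromy of $\rho$. So the eigenvalues on reduced homology are $20$th roots of unity different from $1$.

Let $d\ge4$. Each eigenvalue for $t$ or $t_0$ is such a root multiplied by one primitive $b_j$-th root of unity for each $j$. Its order is therefore divisible by two distinct primes. The corresponding cyclotomic polynomial takes the value $1$ at $1$. Thus the monodromy minus the identity is invertible on reduced integral homology. By the Wang sequence, $\mathbb C^d\setminus D$ and $\mathbb C^{d-1}\setminus C$ both have the homology of a circle.

Duality gives
$$H_k(X,X\setminus E)\cong H_c^{2d-k}(E)\cong H_c^{2d-2-k}(C)\cong H_k(\mathbb C^{d-1},\mathbb C^{d-1}\setminus C).$$
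This group is $\mathbb Z$ for $k=2$ and zero otherwise. Hence $H_k(X)=0$ for $k\ge3$, and there is an exact sequence
$$0\to H_2(X)\to\mathbb Z\to\mathbb Z\to H_1(X)=0.$$
So $H_2(X)=0$ as well, and $X$ is contractible by the theorems of Hurewicz and Whitehead.

For $d=3$ no eigenvalue equals $1$, so the same computation works with rational coefficients. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

### 3.1 Fields of definition

**Lemma 7.** *If every real form of $X$ is defined over a subfield of $\mathbb R$ of transcendence degree at most $N$, then $\mu(X)\le N$.*

*Proof.* Suppose that $\mathcal X\to S$ is a family as in the definition of $\mu$, with $\dim S>N$. We may assume that $S$ is affine. The family is defined over a countable field $k\subset\mathbb R$. By Baire's theorem, some $s\in S(\mathbb R)$ has $\operatorname{trdeg}_kk(s)=\dim S$.

By hypothesis, $\mathcal X_s\cong X'\otimes_K\mathbb R$ for a variety $X'$ over a field $k\subset K\subset\mathbb R$ with $\operatorname{trdeg}_kK\le N$. Some coordinate $s_1$ of $s$ is transcendental over $K$. The point $s$ and the isomorphism are defined over a finitely generated $K$-algebra $\Lambda\subset\mathbb R$. After localising, we may assume that $\Lambda$ is smooth.

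The smooth real variety $S'=\operatorname{Spec}(\Lambda\otimes_K\mathbb R)$ has a real point and maps to $S$. The fibre of $\mathcal X$ over the image of any point of $S'(\mathbb R)$ is isomorphic to $\mathcal X_s$. Since $\Lambda$ is flat over $K[s_1]$, the function $s_1$ is non-constant on every component of $S'$. It therefore takes uncountably many values on $S'(\mathbb R)$. So the class of $\mathcal X_s$ occurs uncountably often, a contradiction. ∎

Let $Y=X_{\mathbb C}$. A *completion* of $Y$ is a pair $(V,D)$, where $V$ is a smooth projective surface, $D$ is a normal crossing divisor, and $V\setminus D=Y$. Components of $D$ may have nodes.

A real form corresponds to an antiregular involution $\sigma$ of $Y$. By resolution of singularities over $\mathbb R$, it extends to some completion, which we then call *equivariant*. We say that $(V,D)$ is defined over a field if $V$ and all components of $D$ are.

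Fix once and for all a completion $(V_0,D_0)$. Fix also an algebraically closed field $k_0\subset\mathbb C$ of finite transcendence degree over which it is defined.

**Lemma 8.** *Let $(V,D)$ be an equivariant completion that is defined, as a complex pair, over a field $L\subset\mathbb C$ of transcendence degree $\ell$. Then the real form is defined over a subfield of $\mathbb R$ of transcendence degree at most $2\ell$.*

*Proof.* Let $K$ be the algebraic closure in $\mathbb R$ of the field generated by the real and imaginary parts of the elements of $L$. It is real closed, it has transcendence degree at most $2\ell$, and $L\subset K(i)$.

The isomorphisms between $(V,D)$ and its conjugate form a disjoint union of quasi-projective $K(i)$-schemes. Taking the Weil restriction and imposing the condition $\sigma^2=1$, we see that the real structures on $(V,D)$ are the real points of a $K$-scheme $\Sigma$ locally of finite type. By Tarski's transfer principle, $\Sigma(K)$ is dense in $\Sigma(\mathbb R)$.

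It remains to show that every real structure $\sigma'$ close to $\sigma$ is conjugate to $\sigma$. Write $\sigma'=\exp(\xi)\sigma$, with $\xi$ small in the Lie algebra of $\operatorname{Aut}(V,D)$. The relation $\sigma'^2=1$ gives $\sigma\xi\sigma=-\xi$. Hence $\sigma'=\exp(\xi/2)\,\sigma\exp(-\xi/2)$. ∎

**Lemma 9.** *For each integer $b$, the completions of $Y$ with at most $b$ boundary components, all of self-intersection at most $b$, are defined over fields of bounded transcendence degree.*

*Proof.* The Picard number of $V$ minus the number of components of $D$ depends only on $Y$. So $V$ is obtained from a minimal surface by a bounded number of blow-ups, each requiring at most two parameters.

The minimal surface is $\mathbb P^2$, the unique minimal model of $V_0$, or a $\mathbb P^1$-bundle over a curve determined by $V_0$. The first two, and this curve, are defined over $k_0$.

Let $g$ be the genus of the curve. By [H, V.2.12], the $\mathbb P^1$-bundle comes from an extension of a line bundle $\mathcal L$ by $\mathcal O$ which either splits or has $\deg\mathcal L\le2g$. The line bundle requires $g$ parameters. A non-split extension requires at most $h^1(\mathcal L^{-1})\le4g$ more.

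Finally, the tangent space of the Hilbert scheme of $V$ at a component $C$ of $D$ has dimension $h^0(\mathcal O_C(C))\le\max(0,C^2+1)$. So each component requires boundedly many parameters. ∎

### 3.2 Boundary combinatorics

We use the following terminology for a completion $(V,D)$.

- The *valence* of a component is the number of points of its normalisation lying over nodes of $D$. It does not decrease under blowing up.
- A component is *linear* if it is rational of valence at most $2$. It is *isolated* if it has valence $0$.
- A *segment* is a connected component of the union of the linear components. It is a chain or a cycle, and distinct segments are disjoint.
- A segment is *large* if its intersection form is not negative definite. It is a *tail* if it contains a component of valence at most $1$.
- The completion is *reduced* if no negative definite segment contains a non-isolated $(-1)$-curve.

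Here $(-1)$-curves and $0$-curves are always smooth and rational.

Every real form has a reduced equivariant completion. Indeed, let $E$ be a non-isolated $(-1)$-curve in a negative definite segment. Then $\sigma E$ equals $E$ or is disjoint from it, since otherwise $(E+\sigma E)^2\ge0$. So we can contract $E\cup\sigma E$ and repeat.

For a union $T$ of boundary components, let $d(T)$ be the determinant of the negative of its intersection matrix, with $d(\emptyset)=1$. It is unchanged when $T$ is replaced by its reduced preimage under a blow-up. A chain $A$ with all self-intersections at most $-2$ is negative definite and has fewer than $d(A)$ components.

Let $n_0$ be the number of components of $D_0$. Let $\Delta$ be the maximum of $|d(T)|$ over all unions $T$ of components of $D_0$.

Given a reduced completion $(V,D)$, choose a completion $W$ with morphisms
$$V_0\xleftarrow{\ p\ }W\xrightarrow{\ q\ }V$$
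extending the identity of $Y$, such that no $(-1)$-curve is contracted by both $p$ and $q$. Call a component of $D$ *new* if $p$ contracts its strict transform. At most $n_0$ components are not new.

**Lemma 10.** *Let $(V,D)$ be reduced.*

1. *Every new component lies in a large segment.*
2. *There are at most $n_0$ large segments, and each satisfies $|d(T)|\le\Delta$.*
3. *If no large segment is a tail, then $(V,D)$ is defined over $k_0$.*

*Proof.* (1) A new component $C$ is rational. Suppose that its valence is at least $3$, and let $C'\subset W$ be its strict transform. Factor $p$ into blow-downs, and let $p_1\colon W\to W_1$ be the part preceding the contraction of $C'$. The curve $p_1(C')$ has valence at most $2$. So some node $o\in C'$ of the boundary of $W$ maps to a smooth point of the boundary of $W_1$.

The set $R=p_1^{-1}(p_1(o))$ is a negative definite tree. It meets the rest of the boundary only at $o$, and it contains a linear $(-1)$-curve $E$. Any one-dimensional fibre of $q$ meeting $R$ would be contained in $R$. It would then contain a $(-1)$-curve contracted by both $p$ and $q$, which is excluded. So $q$ is an isomorphism near $R$.

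Since $C$ is not linear, the segment containing $q(E)$ lies in $q(R)$ and is negative definite. This contradicts reducedness. Hence new components are linear.

Now let $R'$ be the fibre of $p$ containing the strict transform of a new component $C$. It contains a $(-1)$-curve $E$, which is not isolated and is not contracted by $q$. The set $q(R')$ is connected and consists of new components. So $C$ and $q(E)$ lie in the same segment, and $q(E)^2\ge-1$. If this segment were negative definite, then $q(E)^2=-1$ and $q$ would be an isomorphism near $E$. This again contradicts reducedness.

(2) Let $T$ be a large segment. The other boundary components meeting $q^{-1}(T)$ are strict transforms of non-linear components. By (1), $p$ does not contract them. Hence $q^{-1}(T)=p^{-1}(T_0)$, where $T_0=p(q^{-1}(T))$.

The connected set $T_0$ is not a point, because $T$ is large. So it is a union of components of $D_0$, and $d(T)=d(T_0)$. Distinct segments give disjoint sets $T_0$.

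(3) Suppose that one of the blow-ups composing $p$ is centred at a smooth point of the boundary. The preimage of that point in $W$ is a tree attached to the rest of the boundary at a single point. It contains a $(-1)$-curve, which $q$ does not contract.

Among the components of this tree not contracted by $q$, choose $C'$ farthest from the point of attachment. Each branch beyond $C'$ is a whole fibre of $q$ meeting the rest of the boundary once, so it maps to a smooth point of $D$. Thus $q(C')$ is a new component of valence at most $1$. By (1) it lies in a large tail, contrary to the hypothesis.

So $p$ only blows up nodes. Then $W$ and all its boundary components are defined over $k_0$, and so is the contraction $(V,D)$. ∎

**Lemma 11.** *Suppose that an equivariant completion has a $\sigma$-equivariant $\mathbb P^1$-fibration such that $D$ contains a full fibre and $D\cdot F\le1$ for a fibre $F$. Then there is an equivariant completion with at most $3n_0+\Delta+4$ boundary components, all of self-intersection at most $0$.*

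*Proof.* As long as possible, contract $E\cup\sigma E$, where $E\subset D$ is a non-isolated vertical linear $(-1)$-curve that is equal to or disjoint from $\sigma E$. Afterwards, every non-isolated vertical linear $(-1)$-curve $E$ gives a full fibre $E+\sigma E$.

A proper part of a fibre is negative definite, and a singular fibre contains a $(-1)$-curve. So every connected union of vertical linear components is now of one of two kinds:

- negative definite, with no non-isolated $(-1)$-curve;
- a full fibre with at most two components.

If $D\cdot F=0$, the completion is reduced, and Lemma 10 bounds the number of components by $3n_0$. They are all vertical, so we are done.

If $D\cdot F=1$, the horizontal part of $D$ is a $\sigma$-stable section $S$. We claim that a full fibre $F\subset D$ is smooth. Otherwise it contains a $(-1)$-curve $E$, which meets at most two other components of $F$. If $E$ meets $S$, it has multiplicity one and so meets only one other component of $F$. In both cases $E$ is linear, so $F=E+\sigma E$. But $S$ meets exactly one of these two curves, which contradicts $\sigma S=S$.

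Blow up $F\cap S$ and contract the strict transform of $F$, doing the same at $\sigma F$ if it is different. Repeating this, we reach $S^2\le-2$, and the completion is then reduced.

Its vertical large segments have at most two components each. If $S$ is linear, its segment is a chain $F+S+A$ with $A$ vertical or empty, and $d(F+S+A)=-d(A)$. By the dichotomy above and Lemma 10(2), $A$ has at most $\max(2,\Delta)$ components. Lemma 10 now gives the stated bound. ∎

### 3.3 End of the proof

Take a real form of $X$ and a reduced equivariant completion $(V,D)$. By Lemmas 7–9, it suffices to find an equivariant completion that is either defined over $k_0$ or satisfies the hypothesis of Lemma 9 with $b=3n_0+2\Delta+4$.

If there is no large tail, Lemma 10(3) applies. So let $T$ be a large tail. It is a chain meeting the rest of $D$ at most once.

**Case 1: $T$ is negative semidefinite.** Contracting $(-1)$-curves in $T$ over $\mathbb C$ eventually produces a $0$-curve. By semidefiniteness, this curve is all that remains of $T$, and it has valence at most $1$. So $T$ supports a full fibre $F$ of a $\mathbb P^1$-fibration with $D\cdot F\le1$. The segment $\sigma T$ equals $T$ or is disjoint from it, so it also supports a fibre. Hence the fibration is equivariant, and Lemma 11 applies.

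In the remaining cases $T$ supports a divisor of positive square. By the Hodge index theorem, $T$ is then the only large segment. In particular $\sigma T=T$.

**Case 2: $T$ is a connected component of $D$, and $\sigma$ reverses it.** We include here the case of a single isolated curve. After blowing up the middle node if necessary, we have $T=\sigma A+C+A$, where $C$ is a single component. Contract $(-1)$-curves of $A$, together with their conjugates, until none remains. The completion stays reduced.

Since $A$ and $\sigma A$ are disjoint, the Hodge index theorem shows that $A$ is negative semidefinite. If it is not definite, it is a single $0$-curve of valence $1$, disjoint from its conjugate, and Lemma 11 applies.

Otherwise all self-intersections in $A$ are at most $-2$. Put $\alpha=d(A)$. Let $\alpha'\geq 0$ be the value of $d$ on $A$ with the component adjacent to $C$ removed, with $\alpha'=0$ if $A$ is empty. Then
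$$d(T)=-\alpha(\alpha C^2+2\alpha').$$
This is non-zero, because the form on $T$ has a negative definite hyperplane and a positive vector. Lemma 10(2) gives $\alpha\le\Delta$ and $C^2\le\Delta$.

So $D$ has at most $n_0+2\Delta+1$ components. Those outside $T$ have negative self-intersection, again by the Hodge index theorem. The required bounds hold.

**Case 3: $\sigma$ preserves each component of $T$.** All the following operations are then equivariant. Contract $(-1)$-curves in $T$ until some component $C$ has $C^2\ge0$. If $C$ is isolated, we are in Case 2. Otherwise, blow up nodes on $C$ until $C^2=0$.

If $C$ has valence $2$, blow up one of its two nodes and contract $C$. This replaces $C$ by another $0$-curve and changes the self-intersections of its two neighbours by $+1$ and $-1$, in whichever order we choose. We can therefore turn the neighbour on the side of the free end of $T$ into a $0$-curve.

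Continuing towards that end, we obtain a $\sigma$-stable $0$-curve of valence $1$, and Lemma 11 applies. This proves Theorem B. ∎

## 4. Proof of Theorem C

By [BD, §3.2], the function $t$ makes $\tilde X_{n,\mathbb C}$ a proper $\mathbb P^1$-fibration over $\mathbb A^1$. Its only singular fibre lies over $0$. That fibre is a reduced chain of $2n+2$ curves with self-intersections $-1,-2,\dots,-2,-1$, and the real structure of $\tilde X_n$ reverses it.

**The surfaces $M_f$.** Give $\mathbb P^1\times\mathbb P^1$ the real structure $(p,q)\mapsto(\bar q,\bar p)$. Blow up $(0,\infty)$ and $(\infty,0)$, so that $t=pq$ becomes a real conic bundle. Let $M$ be the complement of the fibre $t=\infty$.

The map $(t,p)$ identifies $M_{\mathbb C}$ with the blow-up of $\mathbb A^1\times\mathbb P^1$ at $(0,0)$. For $f\in\mathbb C[t]/(t^n)$, let $M_f$ be obtained from $M$ by blowing up the first $n$ infinitely near points over $t=0$ on each of the two conjugate sections
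$$1/p=f(t),\qquad1/q=\bar f(t).$$

**Step 1: the $M_f$ form a relative form.** After complexifying the parameter space $\mathbb A^{2n}_{\mathbb R}$, the polynomials $f$ and $g=\bar f$ become independent. The map $1/p\mapsto1/p-f(t)$ over $\mathbb A^1$ fixes the point $(t,p)=(0,0)$, so it lifts to $M_{\mathbb C}$. It sends the two sections to $1/p=0$ and $1/q=g/(1-tfg)$.

Let $g_1$ be the truncation of $g/(1-tfg)$ modulo $t^n$. The map $p\mapsto p-tg_1(t)$ also lifts to $M_{\mathbb C}$. It fixes the first section, and it sends the second to $1/q\equiv0 \pmod{t^n}$. Both maps depend polynomially on the coefficients of $f$ and $g$. So the complexified family is trivial.

**Step 2: the list is complete.** Let $X'$ be a real form of $\tilde X_n$. Its ring of regular functions is a real form of $\mathbb C[t]$. We may therefore write it as $\mathbb R[t]$, with the singular fibre over $0$. Conjugation either preserves every component of that fibre or reverses the chain.

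Suppose that it preserves every component. Contract $2n+1$ components, starting from one end. This gives a smooth conic bundle over $\mathbb A^1_{\mathbb R}$ with a real point. It is $\mathbb A^1\times\mathbb P^1$, because $\operatorname{Br}(\mathbb R[t])=\operatorname{Br}(\mathbb R)$ and projective $\mathbb R[t]$-modules are free.

Each centre of blow-up lies only on the most recent component of the fibre. So the sequence of centres is determined by a point of $\mathbb P^1(\mathbb R[t]/(t^{2n+1}))$. The group $\mathrm{SL}_2(\mathbb R[t])$ acts transitively on this set. Hence there is exactly one such form, namely the resolution of $\{uv=t^{2n+1}w^2\}$.

Suppose now that conjugation reverses the chain. Contract $n$ conjugate pairs, starting from the two ends. Complete the result to a real conic bundle $V\to\mathbb P^1$ whose fibre over $\infty$ is either smooth or a pair of conjugate $(-1)$-curves.

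The only real point over $0$ is the node, and near it $t=\pm(\xi^2+\eta^2)$ in suitable real analytic coordinates. So the real fibres are non-empty on one side of $0$ and empty on the other. By Ehresmann's theorem, the fibre over $\infty$ must be singular.

The surface $V_{\mathbb C}$ is a blown-up Hirzebruch surface, so it has a section $S$ with $S^2<0$. The sections $S$ and $\bar S$ meet different components of both singular fibres, which gives $(S-\bar S)^2=-2$. Hence $S^2=-1$ and $S\cap\bar S=\emptyset$.

Contract $S$ and $\bar S$. We get a surface of Picard number $2$ with two conjugate $0$-curves meeting once. This is $\mathbb P^1\times\mathbb P^1$ with the real structure above. A real automorphism $(\gamma,\bar\gamma)$, with $\gamma\in\mathrm{PGL}_2(\mathbb C)$, moves the two image points to $(0,\infty)$ and $(\infty,0)$.

The conic bundle is the pencil of curves of bidegree $(1,1)$ through these two points. Its two singular members are exchanged by $(p,q)\mapsto(1/p,1/q)$. So the contraction of $X'$ is isomorphic to $M$, and $X'\cong M_f$ for some $f$.

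In particular, $\tilde X_n$ is one of the $M_f$. By Step 1, every $M_f$ is therefore a real form of $\tilde X_n$. The action of conjugation on the singular fibre distinguishes the $M_f$ from the first form.

**Step 3: isomorphisms.** The contraction $M_f\to M$ is canonical. So every isomorphism $M_f\to M_{f'}$ comes from a real automorphism of $M$. We claim that $\operatorname{Aut}_{\mathbb R}(M)$ is generated by
$$(p,q)\mapsto(\lambda p,\bar\lambda q)\quad(\lambda\in\mathbb C^*)\qquad\text{and}\qquad(p,q)\mapsto(q,p).\tag{3}$$
This is essentially in [BD, §3.3], and we recall the argument.

A real automorphism multiplies $t$ by a constant. This constant is positive, because the real locus lies over $t\geq0$. Using (3), we may assume that the automorphism fixes $t$. The generic fibre is the conic of the quaternion algebra $(-1,t)$ over $\mathbb R(t)$, so the automorphism has the form
$$p\mapsto\frac{\alpha p+t\beta}{\bar\beta p+\bar\alpha},$$
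where $\alpha,\beta\in\mathbb C[t]$ have no non-constant common factor in $\mathbb R[t]$.

The four entries then have no common zero in $\mathbb C^*$. Since the map is an automorphism of every fibre over $\mathbb C^*$, the determinant $\alpha\bar\alpha-t\beta\bar\beta$ is a monomial. If $\alpha$ and $\beta$ were both non-zero, the first term would have even degree and even order at $0$, and the second odd degree and odd order. Their difference could not be a monomial. So $\alpha\beta=0$ and the other polynomial is a monomial. This proves the claim.

The maps (3) replace $f$ by $\lambda^{-1}f(|\lambda|^{-2}t)$ and by $\bar f$, respectively. This gives the isomorphism criterion.

**Step 4: the number of moduli.** The condition $f(0)=1$ defines a relative form over $\mathbb A^{2n-2}_{\mathbb R}$. In it, $M_f\cong M_{f'}$ only for $f'=f$ or $f'=\bar f$. So $\mu(\tilde X_n)\ge2n-2$.

Conversely, the lowest non-zero coefficient of any $f\neq0$ can be normalised to $1$. The surface $M_f$ is then defined over the field generated by the real and imaginary parts of at most $n-1$ complex numbers. The two remaining forms are defined over $\mathbb Q$. Lemma 7 gives $\mu(\tilde X_n)\le2n-2$. ∎
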